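# Monadic Second-Order Logic with Random-Path Quantifier is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add to monadic second-order logic on the infinite binary tree the quantifier "for every Martin-Löf random path", and prove that the resulting theory is decidable. Negation, nesting and set quantification are unrestricted. The new quantifier strictly increases the expressive power. On ω-regular sets of paths it agrees with the quantifier "for almost every path", which is known to make the logic undecidable. The proof solves the emptiness problem for tree automata that impose one parity condition on the random branches and another on the remaining ones. It also gives decidability for quantifiers over Kurtz random, generic, computable or ultimately periodic paths.

## 1 Introduction

Rabin proved that monadic second-order logic (MSO) is decidable on the infinite binary tree [19]. Is there a probabilistic version of his theorem? Michalewski and Mio [18] proposed adding the path-measure quantifier $\forall^{=1}$, "for almost every path". This logic is undecidable, as shown by Berthon et al. [2] and by Bojańczyk, Kelmendi and Skrzypczak [8]. Decidability was obtained in [4, 7] by restricting set quantifiers to thin sets. Other quantifiers have behaved similarly: they can be eliminated, like cardinality quantifiers [1], or they cause undecidability, like the unbounding and index quantifiers [10, 16]. This pattern is pointed out in [9], where a form of it is proved for ω-words.

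We show that full MSO has a proper probabilistic extension that is decidable. Its new quantifier ranges over the Martin-Löf random paths, those that belong to no effectively null set. Its theory does not change if the coin is biased or if randomness is taken relative to an oracle (Theorem 14). The difference from $\forall^{=1}$ is that the null set of ignored paths is fixed in advance and cannot depend on the set variables. By enlarging this null set, one can make the two quantifiers agree on any countable family of measurable properties, again without changing the theory (Proposition 15). We know of no earlier probabilistic quantifier that adds expressive power to unrestricted MSO and keeps it decidable.

Formulas translate easily into *mixed automata*, whose acceptance condition on a branch depends on whether the branch is random. The main work is to decide their emptiness (Theorem 12). The difficulty is that a run need not be computable, so it can steer branches into the set of random sequences, and an automaton can require it to do so. We capture this ability by a finite game.

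Our proof uses three earlier ideas: Rabin's coding of $F_\sigma$ sets by sets of nodes [19], a game whose moves are whole partial runs, as in [7], and the density argument of Kučera and Gács [14, 15]. Automata that read labels on branches appear in [5], for a logic that quantifies over Borel sets of branches and has since been shown undecidable [23]. In their emptiness problem the labels of branches can be chosen freely, while here they are prescribed.

## 2 Preliminaries

*Nodes* are words in $\{0,1\}^*$ and *branches* are words in $\{0,1\}^\omega$. Removing the first $n$ letters of a branch $\pi$ gives $\pi_{\ge n}$. For a set $C$ of branches, $\mathrm{pref}(C)$ is the set of finite prefixes of its members. The set $C$ is *closed* if it contains every branch whose prefixes all lie in $\mathrm{pref}(C)$. A countable union of closed sets is an $F_\sigma$ set. For $0<p<1$, the measure $\mu_p$ on branches makes the letters independent, each being $1$ with probability $p$.

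A branch is *disjunctive* if every finite word occurs in it. Every word then occurs infinitely often. The following fact is well known (see [21]). A *bottom component* of a graph is a strongly connected component that no edge leaves.

**Lemma 1.** *When a complete deterministic finite automaton reads a disjunctive branch, the states visited infinitely often form a bottom component.*

*Proof.* From each state, some word leads into a bottom component and visits all of it. Treating the starting states one after another, we obtain a single word that does this from every state. That word occurs infinitely often. ∎

### 2.1 Classes of branches

**Definition 2.** A *class* is a nonempty $F_\sigma$ set $P$ of branches that is *tail-invariant*: $v\pi\in P$ iff $\pi\in P$, for all nodes $v$ and branches $\pi$. It is of

- *measure type* if all its members are disjunctive and $\mu_p(P)=1$ for some $0<p<1$;
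- *category type* if it contains all non-disjunctive branches, but not all branches;
- *countable type* if it is countable and contains all ultimately periodic branches.

Let $p$ be computable. A *Martin-Löf test* is a uniformly effectively open sequence of sets $U_n$ with $\mu_p(U_n)\le 2^{-n}$. A branch is *Martin-Löf random* if it avoids $\bigcap_n U_n$ for every test. The set $\mathrm{MLR}_p$ of these branches is $F_\sigma$, because there is a universal test. It is also tail-invariant, has measure one and contains only disjunctive branches [13, 17]. So it is a class of measure type, and the same holds relative to any oracle. Different values of $p$ give disjoint classes, by the law of large numbers.

The sets of disjunctive, of Kurtz random and of 1-generic branches [13] are tail-invariant countable intersections of dense open sets, and contain only disjunctive branches. Their complements are therefore of category type. The ultimately periodic branches form a class of countable type, as do the computable branches.

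### 2.2 Automata and games

A *priority function* is a map $\alpha:Q\to\mathbb N$ on a finite set. A sequence in $Q^\omega$ *satisfies* $\alpha$ if the least priority seen infinitely often is even. We use the following results.

- Every MSO formula on the tree is effectively equivalent to a nondeterministic parity tree automaton. Satisfiability is decidable, and every satisfiable formula has a regular model [19, 20].
- The ω-regular languages are effectively recognised by deterministic parity automata. Each nonempty one contains an ultimately periodic word [20].
- Games on finite graphs with Muller conditions are effectively solvable and determined with finite memory. A player who wins with a Rabin condition, in particular a parity condition, wins with a positional strategy [22]. We call the players Eve and Adam. A player who cannot move loses.
- A finite Markov decision process with a parity objective has an optimal strategy that is pure and positional [12].

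### 2.3 Mixed tree automata

Let $\vec P=(P_1,\dots,P_k)$, with $k\geq 1$, be pairwise disjoint classes. Let $P_0$ be the set of the remaining branches.

**Definition 3.** A *mixed automaton* is a tuple $\mathcal A=(Q,\Sigma,\Delta,q_\iota,\alpha_0,\dots,\alpha_k)$, with finite sets $Q$ of states and $\Sigma$ of letters, transitions $\Delta\subseteq Q\times\Sigma\times Q\times Q$, an initial state $q_\iota$, and priority functions $\alpha_i$ on $Q$.

A *run* on a tree $t:\{0,1\}^*\to\Sigma$ is a map $\rho:\{0,1\}^*\to Q$ that gives the root the state $q_\iota$ and satisfies $(\rho(v),t(v),\rho(v0),\rho(v1))\in\Delta$ for all $v$. It is *accepting over* $\vec P$ if, for each $0\le i\le k$, the states along every branch in $P_i$ satisfy $\alpha_i$.

The main example has $k=1$ and $P_1=\mathrm{MLR}_{1/2}$.

## 3 Emptiness is decidable for mixed automata

We first reduce emptiness to a question about one class and one priority function. We then answer that question for each of the three types. Input letters play no role in emptiness, so throughout this section we regard $\Delta$ as a subset of $Q^3$.

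### 3.1 Cutting runs into pieces

A *partial run from* $q$ labels a nonempty prefix-closed set of nodes by states. The root is labelled $q$. Each node is either a *leaf*, with no child in the set, or an *inner node*, which has both children and forms with them a transition of $\Delta$. The *infinite branches* of a partial run are the branches whose prefixes are all inner nodes.

**Definition 4.** Fix a class $P$, a priority function $\alpha$ and a set $E\subseteq Q$. An *$E$-piece* is a partial run whose leaves have labels in $E$, and whose infinite branches all belong to $P$ and satisfy $\alpha$. It *covers* a set $C$ if every member of $C$ is one of its infinite branches. Define
$$\begin{aligned}
\mathrm{In}(E)&=\{q\mid \text{there is an $E$-piece from } q\},\\
\mathrm{Cov}(E)&=\{q\mid \text{every closed } C\subseteq P \text{ is covered by some $E$-piece from } q\}.
\end{aligned}$$

By tail invariance, each subtree of an $E$-piece is an $E$-piece. Hence all labels of an $E$-piece lie in $\mathrm{In}(E)$.

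**Proposition 5.** *Emptiness of mixed automata over $\vec P$ is decidable, uniformly, from oracles that return $\mathrm{Cov}(E)$ for each $P_i$ with $i\geq1$, given $Q,\Delta,\alpha$ and $E$.*

*Proof.* Add to the states of $\mathcal A$ a second component that records the least $\alpha_0$-priority seen so far. Every partial run from $q$ lifts uniquely to a partial run of this larger system from $\hat q=(q,\alpha_0(q))$. Let $\mathrm{Cov}_i$ refer to the larger system, the class $P_i$, and the function $\alpha_i$ applied to the first component.

Consider the following finite parity game, started at $(q_\iota,1)$. At a position $(q,i)$, where $1\le i\le k$, Eve picks $E$ with $\hat q\in\mathrm{Cov}_i(E)$. Adam picks $(q',m)\in E$. The round has priority $m$, and the next position is $(q',i')$, where $i'$ follows $i$ cyclically. We show that Eve wins iff $\mathcal A$ has an accepting run.

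Write $P_i$ as an increasing union of nonempty closed sets $F_{i,n}$, and put
$$D_{i,n}=\{\pi\mid u\pi\in F_{i,n}\text{ for some } u \text{ with } |u|\le n\}.$$
These are nonempty closed subsets of $P_i$, and
$$\pi\in P_i\quad\Longrightarrow\quad \pi_{\ge n}\in D_{i,n}\ \text{ for all large } n. \tag{1}$$

Suppose that Eve wins. We build a run from the root down. At a node $v$ associated with a position $(q,i)$, let $E$ be her move, and place at $v$ an $E$-piece from $\hat q$ that covers $D_{i,|v|}$. Its root is not a leaf. The label of each leaf is a possible answer of Adam, and we continue from that leaf with the resulting position. Dropping second components gives a run of $\mathcal A$.

A branch that eventually stays in a piece of index $i$ belongs to $P_i$ and satisfies $\alpha_i$. Any other branch leaves infinitely many pieces of each index, so it belongs to $P_0$ by (1). It determines a play won by Eve, and therefore satisfies $\alpha_0$. So the run is accepting.

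Conversely, let $\rho$ be an accepting run. At position $(q,i)$, Eve keeps a node $v$ with $\rho(v)=q$. For a nonempty closed $C\subseteq P_i$, restrict $u\mapsto\rho(vu)$ to the partial run with inner nodes $\mathrm{pref}(C)$, and lift it. Its set of infinite branches is $C$. So it is an $E_C$-piece, where $E_C$ is its set of leaf labels.

There is a set $E$ such that every closed $C\subseteq P_i$ is contained in some $C'$ with $E_{C'}=E$. Otherwise, choose a nonempty counterexample for each of the finitely many $E$. Their union $C'$ contains the counterexample for $E_{C'}$, which is impossible. For this $E$ we have $\hat q\in\mathrm{Cov}_i(E)$, and Eve plays it. She takes $C'\supseteq D_{i,|v|}$ with $E_{C'}=E$, finds Adam's answer at a leaf $u$ of the corresponding piece, and continues from $vu$.

In an infinite play her nodes converge to a branch $\pi$. In a round of index $i$ at node $v$ we have $\pi_{\ge|v|}\notin D_{i,|v|}$. By (1), $\pi\in P_0$. So $\pi$ satisfies $\alpha_0$, and Eve wins. ∎

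### 3.2 The dictation game

Fix $Q$, $\Delta$ and $\alpha$. An *edge* is a pair $e=(\delta,d)$, with $\delta=(q,q_0,q_1)\in\Delta$ and $d\in\{0,1\}$. It goes from $q$ to $q_d$ and is labelled $d$. Its *twin* is $(\delta,1-d)$. A *walk* is a sequence of consecutive edges. To *lay* a walk at a node is to follow its label downwards from that node, applying its transitions. This assigns states to the nodes on the way and to their siblings.

A set $S$ of edges is *universal* if every nonempty binary word labels a walk in $S$. This is decidable by the subset construction. A *dictation at* $q$ is a universal set of edges that forms a strongly connected graph in which $q$ is a state of least priority.

**Lemma 6.** *For every dictation $S$ at $q$ there is a nonempty word $u$ such that, for every word $z$, some walk in $S$ from $q$ to $q$ has a label $uzz'$ with $|z'|<|Q|$.*

*Proof.* Say that a state *reads* a word if the word labels a walk in $S$ from that state. We claim that for some state $s$ of $S$ and some word $y$, the state $s$ reads every extension of $y$. Otherwise we could go through the states in turn, each time extending the current word so that one more state fails to read it. No state would read the final word, contradicting universality.

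Let $u$ be the label of a walk from $q$ to $s$, followed by $y0$. After reading $uz$, return to $q$ by a shortest walk. ∎

The next lemma gives one word that cannot be read without passing through a dictation.

**Lemma 7.** *There is a nonempty word $w$ such that every walk labelled $w$ has a factor $\gamma\gamma'$ in which $\gamma$ and $\gamma'$ use exactly the same set of edges, and this set is universal and strongly connected.*

*Proof.* For each non-universal set of edges, choose a nonempty word that labels no walk in it. Let $w_0$ be the concatenation of these words. The edge set of any walk whose label contains $w_0$ is then universal.

We show by induction on $j$ that a walk labelled $w_0^{2^j}$ with at most $j$ distinct edges has the required factor. For $j=0$ there is no such walk. For $j>0$, cut the walk into halves $\gamma$ and $\gamma'$. If one half uses fewer than $j$ edges, apply the induction hypothesis to it. Otherwise both use the same set. That set is universal, and it is strongly connected because each of its states occurs on both halves.

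Take $w=w_0^{2^m}$, where $m$ is the total number of edges. ∎

For $E\subseteq Q$, the *dictation game* $\mathcal G(E)$ is played in rounds, each starting at a state $q$. If $q\in E$, Eve wins at once. Otherwise she has two kinds of move.

1. She picks a transition from $q$. Adam picks one of its two edges, and the next state is the target of that edge.
2. She picks a dictation $S$ at $q$. Adam may *accept*, and then the next state is $q$. Or he may *interrupt* at an edge $e\in S$, and then the next state is the target of the twin of $e$.

Eve wins an infinite play if its sequence of states satisfies $\alpha$ and Adam accepts infinitely often. The game is finite. Adam's objective is the union of a parity condition and a co-Büchi condition, so it is a Rabin condition.

### 3.3 Classes of measure type

Let $P$ be of measure type, and let $\mu=\mu_p$ satisfy $\mu(P)=1$. The following is the central step of the proof.

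**Proposition 8.** *$\mathrm{In}(E)$ is the set of states from which Eve wins $\mathcal G(E)$.*

*Proof.* **From a strategy of Eve to a piece.** Fix a finite-memory winning strategy. There is an $N$ such that any $N$ consecutive rounds played according to it contain an acceptance. Otherwise a pair of a state and a memory value would recur with no acceptance in between, and Adam could repeat that cycle forever.

Let $L$ exceed $|Q|$ and the lengths of the words $u$ given by Lemma 6 for all dictations. Put
$$\lambda=\frac1{\min(p,1-p)},\qquad \Lambda=2\lambda^{2L},\qquad \varepsilon=\frac1{4\Lambda^{N}}.$$
Choose a closed $K\subseteq P$ with $\mu(K)\ge1-\varepsilon$. The *risk* of a node $v$ is
$$r(v)=\mu\{\pi\mid v\pi\notin K\}.$$
Since $r(v)=(1-p)\,r(v0)+p\,r(v1)$, passing to a child multiplies the risk by at most $\lambda$. The risk can also be brought down:

> **Claim.** If $r(v)\le 1/4$ and $\eta>0$, there is a word $z$ such that $r(vz)\le\eta$, and $r(vy)\le2r(v)$ for every prefix $y$ of $z$.

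This is trivial if $r(v)=0$. Otherwise, consider the nonnegative martingale formed by the values $r(vy)$, as $y$ runs through the prefixes of a branch $\pi$ drawn from $\mu$. By Doob's maximal inequality, it ever exceeds $2r(v)$ with probability at most $1/2$. By Lévy's zero-one law, it tends to $0$ for almost every $\pi$ with $v\pi\in K$, hence with probability at least $3/4$. So on some branch it stays at most $2r(v)$ and tends to $0$. This proves the claim.

We now build a partial run by playing Eve's strategy, starting each round at a node. We maintain the following invariant: if a round starts at $v$, and $j$ rounds have passed since the last acceptance or the start of the play, then $r(v)\le\Lambda^j\varepsilon$. Note that $j<N$. Let $q$ be the state at $v$.

- If $q\in E$, make $v$ a leaf.
- If Eve picks a transition, apply it at $v$. The two children represent Adam's two answers and have risk at most $\Lambda r(v)$.
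- If Eve picks a dictation, take $u$ from Lemma 6. Then $r(vu)\le\lambda^Lr(v)\le1/4$. Apply the claim at $vu$ with $\eta=\varepsilon\lambda^{-L}$ to get $z$, and lay at $v$ the walk from $q$ to $q$ labelled $uzz'$. Its end node represents acceptance and has risk at most $\varepsilon$. Each sibling along the walk represents an interruption at the corresponding edge. The nodes on the walk have risk at most $2\lambda^{2L-2}r(v)$, so these siblings have risk at most $\Lambda r(v)$.

New rounds start at the nodes that represent Adam's answers. The invariant is preserved, and every labelled node has risk at most $\Lambda^N\varepsilon<1$. Thus every labelled node lies in $\mathrm{pref}(K)$, and every infinite branch lies in $K\subseteq P$.

An infinite branch also determines a play won by Eve. On the segment of the branch from the start of one round up to, but excluding, the start of the next, the first state has least priority. So the branch satisfies $\alpha$, and we have built an $E$-piece.

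**From a strategy of Adam to a bad branch.** Suppose Adam wins from a state, and fix a positional winning strategy $\sigma$. It selects an edge of every transition, which we call its *default edge*, and an answer to every pair of a state $q$ and a dictation at $q$. Let $\rho$ be a partial run from the given state with leaves in $E$. We construct an infinite branch of $\rho$ in blocks of length $|w|$, with $w$ from Lemma 7, together with a play consistent with $\sigma$. Such a play never reaches $E$, so no round starts at a leaf.

At the start of a block, look at the walk obtained by following default edges in $\rho$ for $|w|$ steps. It exists, since it extends the play consistently with $\sigma$. If its label is not $w$, follow it, one round for each step.

If its label is $w$, take the factor $\gamma\gamma'$ of Lemma 7, with edge set $S$. Let $q$ be a state of least priority in $S$. Follow the walk to an occurrence of $q$ on $\gamma$, and let Eve propose the dictation $S$ there.

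- If $\sigma$ accepts, add this round to the play without moving in the tree. Then follow the walk to its end.
- If $\sigma$ interrupts at $e$, follow the walk to the source of an occurrence of $e$ in $\gamma'$, and take the twin of $e$ instead. The whole segment from $q$ counts as one round. Complete the block with default edges. Its label differs from $w$ at the position of $e$.

The states skipped in the second case have priority at least $\alpha(q)$. So the branch satisfies $\alpha$ iff the play does. Moreover, each block either differs from $w$ or contains an acceptance.

Adam wins the play. Hence either the branch violates $\alpha$, or only finitely many of its blocks equal $w$. In the latter case $(w0)^{|w|}$ occurs only finitely often, because it contains $w$ at every offset modulo $|w|$. The branch is then not disjunctive, and so is not in $P$. In both cases $\rho$ is not an $E$-piece. ∎

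Once $\mathrm{In}(E)$ is known, covering is an ordinary almost-sure problem.

**Proposition 9.** *We have $q\in\mathrm{Cov}(E)$ iff there are a set $Y$ with $q\in Y\subseteq\mathrm{In}(E)$ and, for each $s\in Y$, a transition $(s,s_0,s_1)\in\Delta\cap Y^3$, such that every bottom component of the resulting graph has even least priority.*

*Proof.* Suppose these exist, and let $C\subseteq P$ be closed. Starting from $q$, apply the chosen transitions at all nodes of $\mathrm{pref}(C)$. Attach an $E$-piece at each leaf, which is possible as $Y\subseteq\mathrm{In}(E)$. An infinite branch either enters an attached piece or belongs to $C$. In the second case it is disjunctive, and satisfies $\alpha$ by Lemma 1. So the result is an $E$-piece covering $C$.

Conversely, let $q\in\mathrm{Cov}(E)$. Consider the following Markov decision process on $\mathrm{In}(E)$, with objective $\alpha$. The controller either gives up and loses, or picks a transition within $\mathrm{In}(E)$. A coin of bias $p$, which the controller sees, then selects one of its edges. An $E$-piece covering $C$ gives a strategy that wins with probability at least $\mu(C)$. Since $P$ has closed subsets of measure arbitrarily close to $1$, the value at $q$ is $1$.

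Some pure positional strategy therefore wins almost surely. Let $Y$ be the set of states it can reach from $q$. It never gives up on $Y$. With positive probability it reaches any given bottom component and visits all its states infinitely often. So each of these components has even least priority. ∎

### 3.4 The other two types

**Proposition 10.** *For classes of category type, $\mathrm{Cov}(E)$ is computable and does not depend on the class.*

*Proof.* The complement of $P$ is nonempty and tail-invariant, hence dense. So for each closed $C\subseteq P$, every node has an extension outside $\mathrm{pref}(C)$.

We claim that $q\in\mathrm{In}(E)$ iff some partial run from $q$ has its leaves in $E$, satisfies $\alpha$ on all infinite branches, and has a leaf at or below each node. This condition is expressible in MSO, hence decidable. It is necessary by the previous paragraph. If it holds, it has a regular witness. In the minimal deterministic automaton for the domain of that witness, the rejecting sink is the only bottom component. By Lemma 1 no infinite branch of the witness is disjunctive, so the witness is an $E$-piece.

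Now delete all states outside $\mathrm{In}(E)$ and the transitions that use them. No $E$-piece is lost. On the remaining system, let $\mathcal G'$ be the variant of $\mathcal G(\varnothing)$ in which Adam must interrupt every dictation, and Eve wins an infinite play iff it satisfies $\alpha$. We show that $\mathrm{Cov}(E)$ is her winning region.

Suppose Eve wins, and let $C\subseteq P$ be closed. Build a partial run from her strategy as in Proposition 8, with two changes. In a dictation at $v$, choose $z$ so that $vuz\notin\mathrm{pref}(C)$. Stop playing exactly when a round would start outside $\mathrm{pref}(C)$, and attach an $E$-piece there. This applies in particular to the end of each dictated walk. The infinite branches that enter no attached piece are exactly the members of $C$. They determine plays of $\mathcal G'$ won by Eve, so they satisfy $\alpha$.

Suppose Adam wins. Take $w$ from Lemma 7, and let $C$ consist of the branches whose consecutive blocks of length $|w|$ all differ from $w$. This is a closed set of non-disjunctive branches, so $C\subseteq P$. Apply the block construction of Proposition 8 to a partial run covering $C$. There are no acceptances, so every block differs from $w$. The walks it inspects exist, because any node less than $|w|$ steps below the start of a block is in $\mathrm{pref}(C)$. We obtain a branch in $C$ that violates $\alpha$. Hence no $E$-piece from that state covers $C$. ∎

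**Proposition 11.** *For classes of countable type, $\mathrm{Cov}(E)$ is computable and does not depend on the class.*

*Proof.* Let $Z$ be the least set of states that contains $E$ and is closed under two rules:

1. if $(q,q_0,q_1)\in\Delta$ and $q_0,q_1\in Z$, then $q\in Z$;
2. if some infinite walk from $q$ satisfies $\alpha$, and the twins of all its edges lead into $Z$, then $q\in Z$.

This set is computable. The walk in rule 2 can be taken ultimately periodic, so $\mathrm{In}(E)$ is closed under both rules and contains $Z$.

Suppose there is an $E$-piece from a state outside $Z$. Keep the nodes that are reached from the root through labels outside $Z$ only. None of them is a leaf, and by rule 1 each has a child that is kept. Their branches form a nonempty countable closed set, which has an isolated point $\pi$. Far enough along $\pi$, all siblings have labels in $Z$. Rule 2 then puts a label on $\pi$ in $Z$, a contradiction. So $\mathrm{In}(E)=Z$.

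Call a set $Y\subseteq\mathrm{In}(E)$ *full* if, for each $s\in Y$, every branch labels a walk from $s$ that satisfies $\alpha$ and uses only transitions in $Y^3$. Fullness is decidable, being a universality question for ω-regular languages. We show that $\mathrm{Cov}(E)$ is the largest full set.

Let $Y$ be full, and enumerate a closed set $C\subseteq P$ as $\pi_0,\pi_1,\dots$. Start at the root with a state of $Y$. At a node outside $\mathrm{pref}(C)$, attach an $E$-piece. At a node in $\mathrm{pref}(C)$, take the first $\pi_j$ through it, lay along the rest of $\pi_j$ a walk given by fullness, and repeat at all siblings of this walk. Whenever $\pi_n$ leaves a walk, the next walk follows a branch of larger index, which is still at most $n$. So $\pi_n$ eventually stays on one walk and satisfies $\alpha$. Branches outside $C$ enter attached pieces. Thus $Y\subseteq\mathrm{Cov}(E)$.

It remains to see that $\mathrm{Cov}(E)$ is full. For each state outside it, choose a closed subset of $P$ that no $E$-piece from that state covers. Let $C^*$ be the union of these sets. Given an ultimately periodic $\pi$, let $V$ consist of its prefixes and their children. The set $\{\pi\}\cup\bigcup_{v\in V}vC^*$ is a closed subset of $P$. Cover it by an $E$-piece from $s\in\mathrm{Cov}(E)$. The subtree at each $v\in V$ covers $C^*$, so the label of $v$ is in $\mathrm{Cov}(E)$. Hence $\pi$ labels a walk of the required kind from $s$. The branches that do so form an ω-regular set containing all ultimately periodic words, so every branch does. ∎

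Propositions 8–11 compute $\mathrm{Cov}(E)$ from the type of the class alone. Together with Proposition 5, they give the main result on automata.

**Theorem 12.** *Let $P_1,\dots,P_k$ be pairwise disjoint classes, each of measure, category or countable type. Emptiness of mixed automata over $\vec P$ is decidable. The answer depends only on the automaton and on the types of the classes.*

## 4 MSO with random-path quantifiers on trees

The formulas of $\mathrm{MSO}+\forall^{\vec P}$ are generated by
$$\varphi::=\mathrm{succ}_0(x,y)\mid\mathrm{succ}_1(x,y)\mid x\in X\mid\neg\varphi\mid\varphi\wedge\varphi\mid\forall x.\varphi\mid\forall X.\varphi\mid\forall^{P_i}X.\varphi,$$
where $1\le i\le k$. Lower-case variables range over nodes, and upper-case variables over arbitrary sets of nodes. A *path* is the set of prefixes of a branch, and we identify the two. The formula $\forall^{P_i}X.\varphi$ holds if $\varphi$ holds for every path $X$ in $P_i$.

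Membership of a path $X$ in $P_i$ is expressed by $\neg\forall^{P_i}Y.\,Y\ne X$, so one can quantify over the complement of a class as well. Valuations of $n$ set variables are viewed as trees over the alphabet $\{0,1\}^n$.

Say that a set $M$ of nodes *codes* $P$ if $P$ is the set of paths that meet $M$ finitely often. The following goes back to Rabin [19].

**Lemma 13.** *Every $F_\sigma$ set has a code.*

*Proof.* Write it as an increasing union of closed sets $F_n$. Let $h(v)$ be the least element of $\{|v|\}\cup\{n\mid v\in\mathrm{pref}(F_n)\}$. Along a branch, $h$ never decreases, and it is bounded iff the branch lies in some $F_n$. Let $M$ consist of the nodes at which $h$ is larger than at the parent. ∎

**Theorem 14.** *Let $P_1,\dots,P_k$ be pairwise disjoint classes, each of measure, category or countable type. The $\mathrm{MSO}+\forall^{\vec P}$-theory of the infinite binary tree is decidable, and depends only on the types of the classes. In particular, MSO with the quantifier "for every Martin-Löf random path" is decidable.*

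*Proof.* Given $\varphi(\vec X)$, take fresh set variables $M_1,\dots,M_k$. Replace each $\forall^{P_i}$ by quantification over the paths that meet $M_i$ finitely often. This gives an MSO formula $\varphi^*(\vec X,\vec M)$. By Lemma 13, $\varphi(\vec X)$ holds iff $\varphi^*(\vec X,\vec M)$ holds for some $\vec M$ in which each $M_i$ codes $P_i$.

Let $\mathcal B$ be a parity tree automaton for $\varphi^*$. For $0\le i\le k$, let $W_i$ be the following ω-regular property of the states and labels along a branch: the parity condition of $\mathcal B$ holds, and for each $j\geq1$ the set $M_j$ is met finitely often iff $j=i$. Then $\varphi(\vec X)$ holds iff there are sets $\vec M$ and a run of $\mathcal B$ on $(\vec X,\vec M)$ such that, for each $i$, all branches in $P_i$ satisfy $W_i$.

A mixed automaton can guess $\vec M$ and this run, and simulate along each branch deterministic parity automata for $W_0,\dots,W_k$. It takes $\alpha_i$ from the automaton for $W_i$. The construction is effective and does not depend on $\vec P$. A sentence is true iff its automaton is nonempty, so Theorem 12 applies. ∎

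For example, one decidable logic contains the quantifiers over $\mathrm{MLR}_p$ for all rational $p\in(0,1)$, together with the quantifier over computable paths. Another contains the quantifiers over Martin-Löf random and over Kurtz random paths for the fair coin. Quantification over ultimately periodic paths is also decidable, although MSO on ω-words with quantification over ultimately periodic sets is not [6].

We finally compare our quantifier with $\forall^{=1}$ for the measure $\mu=\mu_{1/2}$. Call a class *fair* if it is of measure type with $\mu$-measure one. Call a sentence *positive* if it is built from MSO formulas using $\wedge$, $\vee$, ordinary quantifiers and $\forall^{=1}$. Write $\varphi^R$ for the result of replacing $\forall^{=1}$ by $\forall^R$ in $\varphi$.

**Proposition 15.** *Let $R$ be a fair class, such as $\mathrm{MLR}_{1/2}$.*

1. *$\mathrm{MSO}+\forall^R$ is strictly more expressive than MSO.*
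2. *An ω-regular set of branches has measure one iff it contains $R$.*
3. *For every countable family of measurable sets there is a fair class $R'$ such that each set in the family has measure one iff it contains $R'$.*
4. *For a positive sentence $\varphi$, if $\varphi^R$ is true then so is $\varphi$. The converse holds when no $\forall^{=1}$ lies in the scope of a universal set quantifier or of another $\forall^{=1}$.*

*Proof.* (1) The property "$X$ is a path in $R$" is satisfiable. It has no regular model, since no ultimately periodic branch is disjunctive.

(2) Take a deterministic parity automaton for the set, with all states reachable. If every bottom component has even least priority, the set contains $R$ by Lemma 1. Otherwise some word $v$ leads to a bottom component with odd least priority. The set then misses $vR$, which is a subset of $R$ of positive measure.

(3) Let $G$ be the set of disjunctive branches that lie in all members of the family of measure one. Let $G'$ consist of the branches that stay in $G$ under every replacement of a finite prefix by a finite word. There are countably many such replacements and they preserve null sets, so $G'$ has measure one. It is also tail-invariant. By inner regularity it contains an $F_\sigma$ set of measure one. Closing that set under prefix replacement gives the required class $R'\subseteq G$.

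(4) The first statement follows by induction from $\mu(R)=1$. For the converse, fix witnesses for the existential quantifiers and disjunctions of $\varphi$. The universal quantifiers above an occurrence of $\forall^{=1}$ range over nodes. So the truth of $\varphi$ rests on countably many MSO-defined sets of paths having measure one. By (3), $\varphi^{R'}$ is true for some fair class $R'$. By Theorem 14, $\varphi^R$ is true. ∎

Item 3 applies, for instance, to all sets of paths defined in MSO from computable parameters. Item 4 shows that the logic directly expresses nonemptiness of qualitative tree automata [11], and of automata that combine a sure with an almost-sure parity condition [3, 4].

The two quantifiers do differ in general. The sentence $\forall X.\,\forall^{=1}Y.\,Y\ne X$ is true and its counterpart with $\forall^R$ is false. Likewise, a set that contains a random path need not have positive measure. By item 3, $\forall^{=1}Y.\varphi$ says that $\forall^RY.\varphi$ holds for some fair class $R$, chosen after the free variables of $\varphi$. Theorem 14 shows that the undecidability results of [2, 8] depend on this order of choice. Our method does not treat overlapping classes, or notions such as normality and Schnorr randomness that lie above the second level of the Borel hierarchy.
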